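\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\loc}{\mathrm{loc}}

\title[A midpoint proof of the nonlocal characterizations]{A midpoint proof of the nonlocal characterizations of the Sobolev norms and the total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bourgain--Nguyen and Nguyen that the lower limit of certain non-convex nonlocal functionals controls the Sobolev norm and the total variation. The proof integrates one midpoint inequality and cancels a finite integral from both sides. It works directly in $\R^N$, involves no iteration or dyadic decomposition, and gives an explicit constant.
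\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the recovery of the Sobolev norms and the total variation from the level sets of difference quotients. We first recall the problem and its known solutions, and then explain the idea of a shorter one.

Throughout, $N\ge1$ and $1\le p<+\infty$. For $u\in L^1_{\loc}(\R^N)$, let $\Phi(u)$ be $\|\nabla u\|_{L^p(\R^N)}^p$ if $p>1$, and the total variation of $u$ if $p=1$. It is understood that $\Phi(u)=+\infty$ if the distributional gradient is not in $L^p$, respectively not a finite measure. The functional $\Phi$ is lower semicontinuous in $L^1_{\loc}(\R^N)$. We write
\[
q_u(x,y)=\frac{|u(x)-u(y)|^p}{|x-y|^p}
\qquad\text{and}\qquad
K_{N,p}=\int_{\Sph}|\sigma_1|^p\,d\sigma .
\]

The formula of Bourgain, Brezis, and Mironescu \cite{BBM}, completed for $p=1$ by D\'avila \cite{Davila}, expresses $K_{N,p}\Phi(u)$ as a limit of averages of $q_u$ over pairs of nearby points. These averages are convex in $u$, so they are easily bounded from below by mollification. Convexity is lost for the functionals of Brezis, Seeger, Van Schaftingen, and Yung \cite{BSVY}. Given $\gamma\ne0$ and $\lambda>0$, they are defined by
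\[
\Phi_\lambda(u)=\lambda^p\iint_{E_\lambda}|x-y|^{\gamma-N}\,dx\,dy,
\qquad
E_\lambda=\big\{(x,y):\ |u(x)-u(y)|>\lambda|x-y|^{1+\gamma/p}\big\}.
\]
The case $\gamma=-p$ goes back to Nguyen \cite{Ng06}. If $p>1$, $\gamma<0$, and $u\in W^{1,p}(\R^N)$, then $\Phi_\lambda(u)\to K_{N,p}\Phi(u)/|\gamma|$ as $\lambda\to0_+$, see \cite{BSVY}. The difficult direction is the converse, in which no regularity of $u$ is assumed. It was proved in \cite{BN} for $\gamma=-p$, and in the following form in \cite[Theorem 2.2]{Ng25}.

\begin{theorem}[Bourgain \& Nguyen; Nguyen]\label{thm-known}
Let $-p\le\gamma\le-1$. There is a constant $C_{N,p}>0$, depending only on $N$ and $p$, such that
\[
C_{N,p}\,\Phi(u)\le\liminf_{\lambda\to0_+}\Phi_\lambda(u)\qquad\text{for all }u\in L^p(\R^N).
\]
Hence, if the lower limit is finite, $u$ belongs to $W^{1,p}(\R^N)$ when $p>1$ and to $BV(\R^N)$ when $p=1$.
\end{theorem}

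The conclusion fails for $-1<\gamma<0$, see \cite[Proposition 2.1]{Ng25}.

The proofs in \cite{BN,Ng25} rest on a delicate multiscale selection of intervals on the line, followed by slicing. For $\gamma=-p$, Antonucci, Gobbino, Migliorini, and Picenni \cite{AGMP} found another proof, by discrete rearrangement, which identifies the $\Gamma$-limit. Picenni \cite{Picenni} treated $\gamma<-p$ by adapting the dyadic discretization that Gobbino and Picenni \cite{GP} had introduced for $\gamma>0$. The $\Gamma$-convergence for all $\gamma\le-1$ is due to Lin, Yang, Yang, Yuan, and Zhang \cite{LYYYZ}.

The simplest proof known to us, and the closest to ours, is that of Dai, Yang, Yuan, and Zhao \cite[Theorem 1.1(i) and Corollary 1.5]{DYYZ}. They credit part of its idea to a recent paper of R.~L.~Frank, which we have not seen. They iterate an inequality for the truncated differences $(|u(x)-u(y)|-\lambda|x-y|^{1+\gamma/p})_+$ along the dyadic subdivisions of a segment. One summation lemma handles the $p$-th power of the resulting sum, and another handles the dilated kernels. The remainder is shown to vanish for bounded $u$, and the boundedness is then removed. A variant, with a stopping time on a dyadic tree and an average over grids, is given by Dai, Hyt\"onen, Yang, Yuan, and Zhao \cite[Section 2.2]{DHYYZ}.

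Our observation is that one bisection is enough. Consider the case $p=1$, $\gamma=-1$. The function $f(x,y)=(|u(x)-u(y)|-\lambda)_+$ satisfies the triangle inequality up to the error $\lambda\mathbf 1_{E_\lambda}$. For the measure $|x-y|^{-N-1}dx\,dy$, this error has integral $\Phi_\lambda(u)$, and the two halves of a segment together carry the same weight as the whole segment. So if we apply the triangle inequality at the midpoint and integrate over $|x-y|<2r$, the pairs with $|x-y|<r$ contribute equally to both sides. Cancelling them leaves a bound for the shell $r\le|x-y|<2r$.

Two choices make this work in general. We take the $p$-th power \emph{before} the positive part, so that $p>1$ costs nothing more than $p=1$. We also cap $f$ at a constant height, which preserves the inequality and makes the cancelled integral finite. The iteration, the summation lemmas, the remainder estimate, and the reduction to bounded $u$ then all disappear.

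\begin{remark}
Truncated differences, their behavior under one bisection, and the use of finite energy to control the small scales all appear in \cite{DYYZ}. Subdividing a segment and rescaling is also a familiar device for double integrals of this type. We know it from the elementary proof \cite{DMS} of the constancy criterion of \cite{Brezis}, and from Van Schaftingen's comparison of truncated fractional energies \cite{VS}. The cancellation is the one used to evaluate Frullani integrals. What we add is the way these ingredients are combined in Lemma~\ref{lem-key}.
\end{remark}

The results are stated in Section~\ref{sect-results}. The whole proof of Theorem~\ref{thm-known} is in Section~\ref{sect-main}. Sections~\ref{sect-limsup} and~\ref{sect-further} contain complements and are not needed for it.

\section{Characterizations of the Sobolev norms and the total variation}\label{sect-results}

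We prove Theorem~\ref{thm-known} in the following stronger form.

\begin{theorem}\label{thm-main}
Let $\gamma\le-1$ and $u\in L^1_{\loc}(\R^N)$. Then
\begin{equation}\label{main}
\frac{\log2}{2^{|\gamma|}-1}\,K_{N,p}\,\Phi(u)\le\liminf_{\lambda\to0_+}\Phi_\lambda(u).
\end{equation}
In particular, Theorem~\ref{thm-known} holds with $C_{N,p}=K_{N,p}\log 2/(2^p-1)$.
\end{theorem}

The other three theorems of \cite[Section 2]{Ng25} concern upper limits and are easier. For completeness, we prove them together in Section~\ref{sect-limsup}, by a variant of the averaging in $\lambda$ used in \cite{Ng06,Ng25}.

\begin{theorem}\label{thm-limsup}
Let $u\in L^1_{\loc}(\R^N)$, and put $L_0=\limsup_{\lambda\to0_+}\Phi_\lambda(u)$ and $L_\infty=\limsup_{\lambda\to+\infty}\Phi_\lambda(u)$. Then
\begin{equation}\label{limsup}
K_{N,p}\,\Phi(u)\le
\begin{cases}
|\gamma|L_0 & \text{if }\gamma\le-p,\\
|\gamma|L_0+(p+\gamma)L_\infty & \text{if }-p<\gamma<0,\\
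(p+\gamma)L_\infty & \text{if }\gamma>0.
\end{cases}
\end{equation}
\end{theorem}

The first and third cases contain Theorems 2.1 and 2.4 of \cite{Ng25}. The second improves Theorem 2.3 there, which has $(\gamma+2p)(L_0+L_\infty)$ on the right and assumes $-1<\gamma<0$.

\section{Proof of Theorem \ref{thm-main}}\label{sect-main}

\subsection{The key lemma}

\begin{lemma}\label{lem-key}
Let $\gamma\le-1$ and let $u:\R^N\to\R$ be measurable. For all $\lambda,r>0$,
\begin{equation}\label{key}
\iint_{r\le|x-y|<2r}\big(q_u(x,y)-\lambda^p|x-y|^\gamma\big)_+\,\frac{dx\,dy}{|x-y|^N}
\le\big(2^{|\gamma|}-1\big)\,\Phi_\lambda(u).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\Phi_\lambda(u)<+\infty$. Let $c=2^{|\gamma|}-1$, fix $M>0$, and set, for $x\neq y$,
\[
g(x,y)=\frac{|u(x)-u(y)|^p}{|x-y|^{p-1}}-\lambda^p|x-y|^{1+\gamma},
\qquad f=\min\{g_+,M\}.
\]
Thus $E_\lambda=\{g>0\}$. Let $z=(x+y)/2$. From $|a+b|^p\le2^{p-1}(|a|^p+|b|^p)$ and $|x-z|=|z-y|=|x-y|/2$, we get
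\[
g(x,y)\le g(x,z)+g(z,y)+c\,\lambda^p|x-y|^{1+\gamma}.
\]
The map $t\mapsto\min\{t_+,M\}$ is nondecreasing and subadditive, and $f=0$ outside $E_\lambda$. Hence
\begin{equation}\label{midpoint}
f(x,y)\le f(x,z)+f(z,y)+c\,\lambda^p|x-y|^{1+\gamma}\,\mathbf 1_{E_\lambda}(x,y).
\end{equation}
Since $f\le M\mathbf 1_{E_\lambda}$ and $\gamma\le-1$,
\[
I(r):=\iint_{|x-y|<r}\frac{f(x,y)}{|x-y|^{N+1}}\,dx\,dy
\le M\,r^{-1-\gamma}\lambda^{-p}\,\Phi_\lambda(u)<+\infty .
\]

Divide \eqref{midpoint} by $|x-y|^{N+1}$ and integrate over $|x-y|<2r$. In the term $f(x,z)$, substitute $y=2z-x$. Then $dy=2^N dz$ and $|x-y|=2|x-z|$, so this term contributes $I(r)/2$. By symmetry, so does the term $f(z,y)$. Therefore
\[
I(2r)\le I(r)+c\,\Phi_\lambda(u).
\]
Subtract the finite number $I(r)$ and let $M\to+\infty$. By monotone convergence, $I(2r)-I(r)$ tends to the left-hand side of \eqref{key}.
\end{proof}

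\subsection{A standard lemma}

We also use the easy half of the Bourgain--Brezis--Mironescu formula, and we include its usual proof, due to Stein (see \cite{Brezis}). The numbers $\varepsilon_n$ are needed only in Section~\ref{sect-limsup}.

\begin{lemma}\label{lem-BBM}
Let $u\in L^1_{\loc}(\R^N)$, $0<r_n<R_n\to0$, and $0\le\varepsilon_n\to0$. Then
\[
K_{N,p}\,\Phi(u)\le\liminf_{n\to+\infty}\frac1{\log(R_n/r_n)}
\iint_{r_n\le|x-y|<R_n}\big(q_u(x,y)-\varepsilon_n\big)_+\,\frac{dx\,dy}{|x-y|^N}.
\]
\end{lemma}

\begin{proof}
Let $v=\varphi*u$, where $\varphi\in C_c^\infty(\R^N)$ is nonnegative with integral $1$. As $t\mapsto(|t|^p-\varepsilon_n)_+$ is convex, Jensen's inequality and translation invariance show that the integrals do not increase when $u$ is replaced by $v$. Given a ball $B$, we have $q_v(x,x+t\sigma)\to|\nabla v(x)\cdot\sigma|^p$ as $t\to0_+$, uniformly in $x\in B$ and $\sigma\in\Sph$. In the polar coordinates $y=x+t\sigma$, the measure $|x-y|^{-N}dy$ is $d\sigma\,dt/t$. So the lower limit is at least $K_{N,p}\int_B|\nabla v|^p$. Let $B$ increase to $\R^N$, then let $\varphi$ run through an approximate identity and use the lower semicontinuity of $\Phi$.
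\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

Fix $r>0$ and let $\lambda\to0_+$ in \eqref{key}. By Fatou's lemma,
\begin{equation}\label{fatou}
\iint_{r\le|x-y|<2r}q_u(x,y)\,\frac{dx\,dy}{|x-y|^N}
\le\big(2^{|\gamma|}-1\big)\liminf_{\lambda\to0_+}\Phi_\lambda(u).
\end{equation}
Now \eqref{main} follows from Lemma~\ref{lem-BBM} with $r_n=1/n$, $R_n=2/n$, and $\varepsilon_n=0$. \qed

\section{Proof of Theorem \ref{thm-limsup}}\label{sect-limsup}

Replacing $u$ by $\min\{\max\{u,-A\},A\}$ does not increase $\Phi_\lambda$, and $\Phi$ is lower semicontinuous. It therefore suffices to treat bounded $u$. Since $\Phi_\lambda(tu)=t^p\Phi_{\lambda/t}(u)$ for $t>0$, we may suppose that $|u|\le1/2$, so that $q_u(x,y)\le|x-y|^{-p}$. We may also suppose that the right-hand side of \eqref{limsup} is finite.

For $0<\alpha<\beta$, Tonelli's theorem gives
\begin{equation}\label{layer}
p\int_\alpha^\beta\Phi_\lambda(u)\,\frac{d\lambda}{\lambda}
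=\iint_{\R^N\times\R^N}\Big(\min\big\{q_u(x,y),\beta^p|x-y|^\gamma\big\}-\alpha^p|x-y|^\gamma\Big)_+\frac{dx\,dy}{|x-y|^N}.
\end{equation}
For $n\ge2$, take $r_n=e^{-n}$, $R_n=1/n$, and $\varepsilon_n=n^{-|\gamma|/2}$, and define $0<\alpha_n<\beta_n$ by
\[
\alpha_n^p=\varepsilon_n\min_{r_n\le t\le R_n}t^{-\gamma},
\qquad
\beta_n^p=\max_{r_n\le t\le R_n}t^{-p-\gamma}.
\]
When $r_n\le|x-y|<R_n$, we have $q_u(x,y)\le\beta_n^p|x-y|^\gamma$ and $\alpha_n^p|x-y|^\gamma\le\varepsilon_n$. As $\log(R_n/r_n)=n-\log n$, it follows from \eqref{layer} and Lemma~\ref{lem-BBM} that
\begin{equation}\label{average}
K_{N,p}\,\Phi(u)\le\liminf_{n\to+\infty}\frac pn\int_{\alpha_n}^{\beta_n}\Phi_\lambda(u)\,\frac{d\lambda}{\lambda}.
\end{equation}

If $\gamma>0$, then $\alpha_n^p=n^{\gamma/2}\to+\infty$ and $p\log\beta_n=(p+\gamma)n$. So the right-hand side of \eqref{average} is at most $(p+\gamma)L_\infty$.

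If $\gamma<0$, then $\Phi_\lambda(u)$ is bounded on every interval $0<\lambda\le\Lambda$, because $L_0<+\infty$ and $\lambda^{-p}\Phi_\lambda(u)$ is nonincreasing. Since $p\log(1/\alpha_n)=|\gamma|n+o(n)$, the part $\lambda\le1$ of the integral contributes at most $|\gamma|L_0$ to \eqref{average}. For $\gamma\le-p$ there is no other part, as $\beta_n\le1$. For $-p<\gamma<0$ we have $p\log\beta_n=(p+\gamma)n$, and the part $\lambda>1$ contributes at most $(p+\gamma)L_\infty$. \qed

\section{Gamma-liminf and Poincar\'e inequalities}\label{sect-further}

Lemma~\ref{lem-key} holds for each fixed $\lambda$, so it also yields the following two statements. Both are known with other constants, see \cite{DYYZ,LYYYZ,Picenni}.

\begin{proposition}\label{pro-Gamma}
Let $\gamma\le-1$, $\lambda_n\to0_+$, and $u_n\to u$ in $L^1_{\loc}(\R^N)$. Then
\[
\frac{\log2}{2^{|\gamma|}-1}\,K_{N,p}\,\Phi(u)\le\liminf_{n\to+\infty}\Phi_{\lambda_n}(u_n).
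\]
\end{proposition}

\begin{proof}
Pass to a subsequence that realizes the lower limit and converges almost everywhere. Lemma~\ref{lem-key} for $u_n$ and Fatou's lemma give \eqref{fatou} with $\liminf_n\Phi_{\lambda_n}(u_n)$ on the right. Conclude by Lemma~\ref{lem-BBM} as before.
\end{proof}

\begin{remark}
For $p=1$ and $\gamma=-1$, the constant in Proposition~\ref{pro-Gamma} is $K_{N,1}\log2$, which is optimal by \cite{AGMP}. We do not claim optimality for other parameters.
\end{remark}

For an open set $\Omega$, let $\Phi_{\lambda,\Omega}(u)$ be defined like $\Phi_\lambda(u)$, with $x$ and $y$ restricted to $\Omega$.

\begin{proposition}\label{pro-Poincare}
Let $\gamma\le-1$, let $\Omega\subset\R^N$ be an open convex set of diameter $d<+\infty$, and let $u:\Omega\to\R$ be measurable. For all $\lambda>0$,
\[
\iint_{\Omega\times\Omega}\big(|u(x)-u(y)|^p-\lambda^p|x-y|^{p+\gamma}\big)_+\,dx\,dy
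\le\frac43\big(2^{|\gamma|}-1\big)\,d^{N+p}\,\Phi_{\lambda,\Omega}(u).
\]
\end{proposition}

\begin{proof}
Restrict all pairs to $\Omega\times\Omega$ in the proof of Lemma~\ref{lem-key}. Midpoints stay in $\Omega$, and each of the two halves now contributes at most $I(r)/2$. So \eqref{key} holds on $\Omega$. Multiply it by $(2r)^{N+p}$ and sum over $r=2^{-k}d$, $k\ge1$, using $N+p\ge2$.
\end{proof}

Since $(a-b)_+^p\le(a^p-b^p)_+$ for $a,b\ge0$, Proposition~\ref{pro-Poincare} contains \cite[Theorem 1.1(i)]{DYYZ}. For $\gamma=-p$ and $\Omega$ a ball, it gives the Poincar\'e inequality of Nguyen \cite{Ng11}.

\end{document}
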